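# Boundary values of solutions to higher order elliptic equations: all exponents, and Lipschitz graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v$ solve an elliptic equation of order $2m$ with complex, bounded, $t$-independent coefficients. We show that the area integral of $v$ controls its Dirichlet and Neumann boundary values on the half-space for all $1\le p<\infty$, with no a priori hypothesis and with constants of the optimal order $\sqrt p$. It also controls the nontangential maximal function of $\nabla^{m-1}v$ for all $0<p<\infty$, above any Lipschitz graph. For traces of $m$th derivatives we give a sufficient condition on the operator, and show that it is necessary in a natural range of exponents.

## 1. Introduction

Let $m,n\ge1$ and
$$L=(-1)^m\sum_{|\alpha|=|\beta|=m}\partial^\alpha A_{\alpha\beta}(x)\partial^\beta,\qquad (x,t)\in\mathbb R^n\times\mathbb R .$$
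The coefficients are complex and measurable, $\|A\|_\infty\le\Lambda$, and
$$\operatorname{Re}\iint A\nabla^m\varphi\cdot\overline{\nabla^m\varphi}\ge\Lambda^{-1}\|\nabla^m\varphi\|_2^2\qquad(\varphi\in C_c^\infty(\mathbb R^{n+1})).$$
The dot product is bilinear, and solutions lie in $W^{m,2}_{loc}$. We write $\operatorname{avg}$ for an average, $\mathcal M$ for the Hardy–Littlewood operator, and $\phi_t=t^{-n}\phi(\cdot/t)$.

Let $\Omega=\{t>\psi(x)\}$ with $\|\nabla\psi\|_\infty\le K$, and put $f^\psi(x,t)=f(x,t+\psi(x))$. Define
$$S_{a,b}v(x)=\Big(\int_a^b\!\!\int_{|y-x|<t}|(\nabla^mv)^\psi|^2\frac{dy\,dt}{t^{n-1}}\Big)^{1/2},\qquad 
\widetilde Nf(x)=\sup_{|y-x|<t}\Big(\operatorname*{avg}_{B((y,t),t/2)}|f^\psi|^2\Big)^{1/2},$$
and $S=S_{0,\infty}$. Constants $C,c$ depend only on $m,n,\Lambda,K$ unless otherwise indicated.

In the half-space ($\psi=0$), $\operatorname{Tr}_kv$ is the $L^1_{loc}$ limit of $\nabla^kv(\cdot,t)$ as $t\to0$. The Neumann values are
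$$\langle M_Av,\varphi\rangle=\lim_{a\to0}\iint_{t>a}A\nabla^mv\cdot\nabla^m\varphi,\qquad\varphi\in C_c^\infty(\mathbb R^{n+1}).\tag{1.1}$$
The norms $\|M_Av\|_p$ and $\|M_Av\|_{\dot W^{-1,p}}$ are dual to $\|\operatorname{Tr}_{m-1}\varphi\|_{p'}$ and $\|\nabla_x\operatorname{Tr}_{m-1}\varphi\|_{p'}$. In [1], $\varphi$ is replaced in (1.1) by a special extension of its trace; we show that this gives the same value.

For $j=0,1$, let $p_j^+>2$ be the supremum of those $p$ for which $\nabla^{m-j}u$ satisfies the scale-invariant $L^2$–$L^p$ reverse Hölder inequality for all local solutions $u$.

### Previously known results

Barton, Hofmann and Mayboroda [1] proved the following for solutions $v,w$ in the half-space:
$$\|\operatorname{Tr}_{m-1}v-\mathbf c\|_p\le C_p\|Sv\|_p,\qquad 1<p\le2+\varepsilon,\tag{1.2}$$
$$\|M_Av\|_{\dot W^{-1,p}}\le C_p\|Sv\|_p,\qquad 1<p<\infty,\tag{1.3}$$
$$\|\operatorname{Tr}_m\tilde w\|_p+\|M_A\tilde w\|_p\le C_p\|S\partial_tw\|_p,\qquad 1<p\le2+\varepsilon,\tag{1.4}$$
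$$\|M_Aw\|_p\le C_p\|S\partial_tw\|_p+C_{p,q}\sup_{\tau>0}W_{p,q}(\tau),\qquad1<p<\infty.\tag{1.5}$$
Here $\mathbf c$ is a constant array, and $\tilde w$ is some solution with $\nabla^m\partial_t\tilde w=\nabla^m\partial_tw$. For $q>0$, $W_{p,q}(\tau)$ is the $L^p(dx)$ norm of $(\operatorname{avg}_{B((x,\tau),\tau/2)}|\nabla^mw|^q)^{1/q}$. For $p>2$ all four results assume
$$\nabla^mv,\ \nabla^m\partial_tw\in L^2(\mathbb R^n\times(\sigma,\infty))\quad\text{for all }\sigma>0.\tag{1.6}$$

Barton's later layer potential bounds [3, 4], inserted in [1, §5], extend (1.2) to $p<p_1^+$ and (1.4) to $p<p_0^+$. One has $p_1^+=\infty$ for $n\le2$. For $n\ge3$, Frehse's example [11] shows that $p_1^+$ can be arbitrarily close to $2n/(n-2)$. The removal of (1.6) from (1.3) is announced in [3], so I claim no priority for that statement.

The estimate $\|\widetilde N(\nabla^{m-1}v-\mathbf c)\|_p\lesssim\|Sv\|_p$ is posed as a goal in [1].

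- For complex second order systems it is due to Auscher and Axelsson [6] when $p=2$. Auscher, Stahlhut and Mourgoglou [7, 8] extended it to an operator-dependent interval containing $[2,2n/(n-2)]$, with a decay hypothesis for large $p$.
- It is known for all $0<p<\infty$ for real second order equations [9], and for real symmetric constant coefficient systems of any order in Lipschitz domains [10].

### New results

**Theorem A.** *Let $Lv=0$ in $\Omega$.*

*(i) Let $0<p<\infty$, $\mu\in A_\infty(\mathbb R^n)$ and $Sv\in L^p(\mu)$. There is a constant array $\mathbf c$ with*
$$\|\widetilde N(\nabla^{m-1}v-\mathbf c)\|_{L^p(\mu)}\le C_{p,\mu}\|Sv\|_{L^p(\mu)}.$$
*For Lebesgue measure and $p\ge1$, the constant is at most $C\sqrt p$.*

*(ii) For almost every $x$ with $S_{0,1}v(x)<\infty$ there is an array $f(x)$ such that, for every $\kappa>0$,*
$$\lim_{t\to0}\ \operatorname*{avg}_{B(x,\kappa t)\times(t/2,4t)}|(\nabla^{m-1}v)^\psi-f(x)|^2=0 .$$

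**Theorem B.** *Let $Lv=0$ in $\mathbb R^{n+1}_+$, $1\le p<\infty$, and $Sv\in L^p$. Then $\operatorname{Tr}_{m-1}v$ and the limit (1.1) exist, and*
$$\|\operatorname{Tr}_{m-1}v-\mathbf c\|_p+\|M_Av\|_{\dot W^{-1,p}}\le C\sqrt p\,\|Sv\|_p .$$
*The order $\sqrt p$ is optimal, here and in Theorem A. If instead $t|\nabla^mv|^2dx\,dt$ is a Carleson measure, then $\operatorname{Tr}_{m-1}v$ exists and lies in $BMO$.*

Call an array *horizontal* if its entries with $\alpha_{n+1}>0$ vanish, and regard $\nabla_x^mf$ as such an array. Consider the following condition on $L$.

**(H$_p$)** For every horizontal $h\in L^p(\mathbb R^n)$ there is $f$ with $\|\nabla^m_xf\|_p\lesssim\|h\|_p$ and $\int A\nabla_x^mf\cdot\nabla_x^m\varphi=\int h\cdot\nabla_x^m\varphi$ for all $\varphi\in C_c^\infty(\mathbb R^n)$.

**Theorem C.** *Let $1<p<\infty$. Consider solutions $w$ in $\mathbb R^{n+1}_+$ with $S\partial_tw\in L^p$, without assuming (1.6).*

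*(i) $\operatorname{Tr}_mw$ and $M_Aw$ exist, $\|\operatorname{Tr}_mw\|_p\le C_q\liminf_{\tau\to0}W_{p,q}(\tau)$, and*
$$\|M_Aw\|_p+\|\widetilde N(\nabla^mw)\|_p\le C_p\big(\|\operatorname{Tr}_mw\|_p+\|S\partial_tw\|_p\big).$$

*(ii) If $p\ge2$ and (H$_p$) holds, then (1.4) holds, with a constant depending also on that in (H$_p$). Condition (H$_p$) holds for $2\le p<p_0^+$. In this range, $\nabla^m\tilde w=\nabla^mw$ whenever some $W_{p,q}(\tau)$ is finite.*

*(iii) For $2<p<p_1^+$, estimate (1.4) holds in both the upper and the lower half-space if and only if (H$_p$) holds.*

*(iv) For each $p_*>2$ there is a real symmetric operator, with $m=1$ and $n=2$, for which (1.4) fails for all $p\ge p_*$.*

To my knowledge, Theorem A(i) and the Dirichlet bound of Theorem B are new for $p\ge p_1^+$ even when $m=1$. For $m\ge2$ a Lipschitz graph cannot be flattened within this class of operators, and Theorem A is then new even for $p=2$. For general complex coefficients, the local Fatou theorem A(ii), the order $\sqrt p$, and the characterization C(iii) also appear to be new. Neumann values are treated only in the half-space.

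The proof replaces the global Green formula of [1] by a local identity, Lemma 2. It shows that averages of $\nabla^{m-1}v$ behave like a martingale plus a drift governed by a Carleson measure. The use of resolvents as correctors is inspired by the solution of the Kato problem and by [9]. The martingale step follows Chang, Wilson and Wolff [12].

## 2. Preliminaries

We use two known facts.

**Interior estimates** [5]. Solutions satisfy the Caccioppoli inequality $\int_{B_r}|\nabla^mu|^2\le Cr^{-2}\int_{B_{2r}}|\nabla^{m-1}u|^2$. The reverse Hölder inequalities for $\nabla^mu$ and $\nabla^{m-1}u$ hold with any positive exponent on the right side.

**The single layer potential.** For $f\in C_c^\infty(\mathbb R^n)$ of mean zero and $|\gamma|=m-1$, let $u_{f,\gamma}\in\dot W^{m,2}(\mathbb R^{n+1})$ be the Lax–Milgram solution of
$$\iint A\nabla^mu\cdot\nabla^m\Phi=\int f\,\partial^\gamma\Phi(\cdot,0).$$
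Put $\mathcal S_\nabla(fe_\alpha)=-\partial_tu_{f,\gamma}$ if $\alpha=\gamma+e_{n+1}$. If $\alpha_{n+1}=0$, write $\alpha=\gamma+e_j$ and put $\mathcal S_\nabla(fe_\alpha)=-u_{\partial_jf,\gamma}$. Then, in both half-spaces,
$$\|S(\mathcal S_\nabla h)\|_p\lesssim\|h\|_p .\tag{2.1}$$
For $p=2$, with constant depending only on $m,n,\Lambda$, this is proved in [2] and restated in [1, §3.2]. For $2<p<p_1^+$ it is proved in [3]; that case is used only in C(iii) and C(iv).

For a solution $v$ in $\Omega$, write
$$F=\nabla^mv,\qquad U=\nabla^{m-1}v,\qquad G=\sum_{j=0}^{2m}t^j|(\partial_t^jF)^\psi|,$$
$$g_\kappa(x,t)^2=\int_{t/2}^{4t}\!\int_{B(x,\kappa t)}|F^\psi(y,s)|^2s^{1-n}\,dy\,ds,\qquad g=g_{1/2}.$$
Then $g(x,t)\le S_{t/2,4t}v(x)$.

By difference quotients, each $\partial_t^jv$ is a solution, and $F$ is smooth in $t$ with values in $L^2_{loc}$. The Caccioppoli inequality and the Sobolev inequality in the vertical variable give
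$$\sup_{2t/3<s<3t}t\Big(\operatorname*{avg}_{B(x,t/4)}G(\cdot,s)^2\Big)^{1/2}\le Cg(x,t).\tag{2.2}$$

### Correctors

Write multiindices of length $m$ as $\alpha=(\alpha',k)$, with $k=\alpha_{n+1}$. For $t>0$ and $\chi\in H^m(\mathbb R^n)$, put
$$(D_t\chi)_\alpha=i^k(t\partial_x)^{\alpha'}\chi .$$
Apply ellipticity to $\chi(x)e^{is/t}R^{-1/2}\eta(s/R)$, with $\eta\in C_c^\infty(\mathbb R)$, and let $R\to\infty$. This gives
$$\operatorname{Re}\int AD_t\chi\cdot\overline{D_t\chi}\ge\Lambda^{-1}\|D_t\chi\|_2^2.\tag{2.3}$$
The transpose $A^T$ is also elliptic. Hence the operators
$$\Pi_t=D_t(D_t^*A^TD_t)^{-1}D_t^*$$
are uniformly bounded on $L^2$. Let $J=\operatorname{diag}(|\alpha'|)$. Since $t\partial_tD_t=JD_t$,
$$\Theta_t:=t\partial_t\Pi_t=J\Pi_t+\Pi_tJ-\Pi_t(JA^T+A^TJ)\Pi_t.\tag{2.4}$$

**Lemma 1.** *(a) $\int_0^\infty\|\Theta_th\|_2^2\,dt/t\le C\|h\|_2^2$.*

*(b) If $|h|\le1$, then $E(\cdot,t)=\Pi_th$ is defined in $L^2_{loc}$, has the form $D_t\chi$, and satisfies $D_t^*(h-A^TE)=0$. Moreover,*
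$$\operatorname*{avg}_{B(x,t)}\big(|E|^2+|t\partial_tE|^2\big)\le C,\qquad\int_0^r\!\!\int_{B(x,r)}|t\partial_tE|^2\frac{dy\,dt}t\le Cr^n.$$

*Proof.* (a) By density, assume $h\in C_c^\infty$ has mean zero. Let $\mathcal K(s)=\nabla^m\mathcal S_\nabla h(\cdot,s)$, formed with $A^T$ and viewed as an $L^2(\mathbb R^n)$-valued tempered distribution on $\mathbb R$. The Fourier transform in $s$ turns $\nabla^m$ into $\tau^mD_{1/\tau}$. Transforming the equations defining $\mathcal S_\nabla h$ therefore gives $\widehat{\mathcal K}(\tau)=\Pi_{1/\tau}h$ for $\tau>0$.

Let $f$ be the function equal to $s\mathcal K(s)$ for $s\ne0$. By (2.1) with $p=2$ and Caccioppoli,
$$\iint\frac{\|f(s)-f(s')\|_2^2}{|s-s'|^2}ds\,ds'\le C\int\Big(\frac{\|f(s)\|_2^2}{|s|}+|s|\,\|f'(s)\|_2^2\Big)ds\le C\|h\|_2^2 .$$
For the first inequality, use the triangle inequality when $|s-s'|\ge|s|/2$, and integrate $f'$ otherwise. By Plancherel, $\int_0^\infty\tau\|\hat f(\tau)\|_2^2\,d\tau\le C\|h\|_2^2$.

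The distribution $s\mathcal K-f$ is supported at $0$. So $i\partial_\tau\Pi_{1/\tau}h-\hat f$ is a polynomial on $(0,\infty)$. Since $\partial_\tau\Pi_{1/\tau}=-\tau^{-1}\Theta_{1/\tau}$, this polynomial lies in $L^2(1,\infty)$, and hence vanishes. This proves (a).

(b) We use Davies' weight argument. Let $\varrho>0$ be smooth and bounded, with $|(t\partial)^\nu\varrho|\le\delta\varrho$ for $1\le|\nu|\le m$. Then
$$|D_t(\varrho^j\chi)-\varrho^jD_t\chi|\le C\delta\varrho^j|D_t\chi|\qquad(j=1,2).$$
Suppose $h\in L^2$ and $D_t\chi=\Pi_th$. Apply (2.3) for $A^T$ to $\varrho\chi$, and test the equation for $\chi$ with $\varrho^2\chi$. For small $\delta$ this yields $\|\varrho\Pi_th\|_2\le C\|\varrho h\|_2$. By (2.4), the same bound holds for $\Theta_t$.

Take $\varrho=e^{c\theta/t}$, where $\theta$ is $\min(d,\operatorname{dist}(\cdot,\operatorname{supp}h))$ mollified at scale $t$. Then
$$\|\Pi_th\|_{L^2(X)}+\|\Theta_th\|_{L^2(X)}\le Ce^{-cd/t}\|h\|_2,\qquad d=\operatorname{dist}(X,\operatorname{supp}h).$$
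Now decompose a bounded $h$ into its parts on a ball and on the surrounding dyadic annuli. The resulting series for $E$ and $t\partial_tE$ converge in $L^2_{loc}$, locally uniformly in $t$, and give the first bound. For the second bound, use (a) on $B(x,2r)$ and the exponential decay on the annuli. ∎

## 3. The local identity

**Lemma 2.** *Let $h\in L^\infty(\mathbb R^n)$ and $E=\Pi_th$. Let $Lv=0$ in an open subset of $\mathbb R^{n+1}_+$. In that set,*
$$h\cdot F=\sum_{|\nu|\le m}\partial^\nu\big(t^{|\nu|}H_\nu\big).\tag{3.1}$$
*For $\nu\ne0$, $H_\nu$ is a linear combination of the functions $\omega\,t^j\partial_t^jF_\beta$, and $H_0$ is a linear combination of the functions $(t\partial_t\omega)\,t^j\partial_t^jF_\beta$. Here $j\le2m$, and $\omega$ is an entry of $h$, an entry of $E$, or an entry of $A$ times an entry of $E$. The coefficients depend only on $m,n$. The only $\nu$ with $\nu_{n+1}>0$ that occurs is $e_{n+1}$.*

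*Proof.* Write $\equiv$ for equality modulo expressions of the form on the right of (3.1). Expanding $\partial_t(t^{j+1}\omega\,\partial_t^jF_\beta)$ gives
$$\omega t^{j+1}\partial_t^{j+1}F_\beta\equiv-(j+1)\,\omega t^j\partial_t^jF_\beta .$$
Hence
$$\omega\,t^j\partial_t^jF_\beta\equiv(-1)^jj!\,\omega F_\beta,\qquad j\le2m.\tag{3.2}$$

Write $E=D_t\chi$ and $\sigma=h-A^TE$. For $0\le k\le m$, put
$$X_k=\sum_{\alpha_{n+1}=k}\big((t\partial_x)^{\alpha'}\chi\big)(AF)_\alpha,\qquad Y_k=\sum_{\alpha_{n+1}=k}\sigma_\alpha F_\alpha .$$
Then $h\cdot F=E\cdot AF+\sigma\cdot F=\sum_k(i^kX_k+Y_k)$. We show that each $X_k\equiv0$ and each $Y_k\equiv0$. We use the formula
$$u\,\partial_x^{\alpha'}f=\sum_{\nu\le\alpha'}\binom{\alpha'}{\nu}\partial_x^\nu\big(f\,(-\partial_x)^{\alpha'-\nu}u\big),\tag{3.3}$$
which is valid when $f$ and the $x$-derivatives of $u$ of order at most $m$ lie in $L^2_{loc}$.

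Fix $0\le j\le m$. The equation $L\partial_t^jv=0$ can be written as
$$\sum_\alpha(t\partial_x)^{\alpha'}\big(t^{k+j}A\,\partial_t^{k+j}F\big)_\alpha=0.$$
Multiply by $\chi$ and use (3.3). The terms with $\nu\ne0$ are $\equiv0$. Applying (3.2) to the remaining terms gives
$$\sum_{k=0}^m(k+j)!\,X_k\equiv0 .$$
The matrix $((k+j)!)_{j,k=0}^m$ is the Gram matrix of $1,s,\dots,s^m$ in $L^2((0,\infty),e^{-s}ds)$. It is therefore invertible, and every $X_k\equiv0$.

Next, $D_t^*\sigma=0$ says that $\sum_\alpha i^k(t\partial_x)^{\alpha'}\sigma_\alpha=0$. Multiply by $u=t^j\partial_t^{m+j}v$, and note that
$$(t\partial_x)^\nu u=t^{|\nu|+j}\partial_t^{|\nu|+j}F_{(\nu,m-|\nu|)}\qquad(|\nu|\le m).$$
Now (3.3) and (3.2) give $\sum_k(m-k+j)!\,i^kY_k\equiv0$ for $0\le j\le m$. The same matrix shows that every $Y_k\equiv0$. ∎

## 4. Real-variable estimates

Call $(\gamma_Q)$ a *Carleson sequence* if $\sum_{Q\subset R}\gamma_Q^2|Q|\le C|R|$ for all cubes $R$. In this section $0<p<\infty$ and $\mu\in A_\infty$. Each constant $C_{p,\mu}$ is at most $C\sqrt p$ when $\mu=dx$ and $p\ge1$.

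**Lemma 3.** *For $Q$ in a dyadic lattice, let $a_Q$ be supported in $\overline Q$ and satisfy*
$$\|a_Q\|_\infty+\ell(Q)\|\nabla a_Q\|_\infty\le\lambda_Q,\qquad|\operatorname{avg}_Qa_Q|\le\gamma_Q\lambda_Q,$$
*where $(\gamma_Q)$ is Carleson. Put $s^2=\sum\lambda_Q^21_Q$. Then*
$$\Big\|\sup_{r\le r'}\Big|\sum_{r\le\ell(Q)\le r'}a_Q\Big|\Big\|_{L^p(\mu)}\le C_{p,\mu}\|s\|_{L^p(\mu)}.$$
*Also, $\sum_{\ell(Q)\le r}a_Q$ converges almost everywhere on $\{\sum_{\ell(Q)\le r}\lambda_Q^21_Q<\infty\}$.*

*Proof.* For the inequality we may assume, by Fatou's lemma, that only finitely many $\lambda_Q$ are nonzero. With $C_n$ large, set
$$z_R=\operatorname*{avg}_R\sum_{Q\supsetneq R}a_Q,\qquad d_R=C_n\sum_{Q\supseteq R}\frac{\ell(R)}{\ell(Q)}\lambda_Q,$$
and let $z^*(x)=\sup_{R\ni x}|z_R|$ and $d^2=\sum d_R^21_R$. Young's inequality gives $d\le Cs$. On $R$, the function $\sum_{Q\supsetneq R}a_Q$ is within $d_R$ of $z_R$. So it suffices to bound $z^*$.

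For a child $R'$ of $R$ we have $|z_{R'}-z_R|\le d_R$. The mean of $z_{R'}-z_R$ over the children is $\operatorname{avg}_Ra_R$.

We claim that, for $\tau>0$, $0<\eta\le1/2$, and each maximal cube $R$ with $|z_R|>\tau$,
$$|\{x\in R:z^*>2\tau,\ d\le\eta\tau\}|\le Ce^{-c/\eta^2}|R|.\tag{4.1}$$
Let $R_j(x)$ be the $j$th descendant of $R$ containing $x$. Then
$$z_{R_k}-z_R=\mathfrak m_k+\sum_{j<k}\operatorname{avg}_{R_j}a_{R_j},$$
where $\mathfrak m_k$ is a martingale on $R$ with $|\mathfrak m_{j+1}-\mathfrak m_j|\le2d_{R_j}$. If $x$ lies in the set in (4.1), maximality gives $|z_R|\le3\tau/2$. So for some $k$, one of the two terms on the right exceeds $\tau/4$ in modulus at $x$.

For the martingale term, Hoeffding's lemma shows that
$$\exp\Big(\theta\operatorname{Re}(i^l\mathfrak m_k)-2\theta^2\sum_{j<k}d_{R_j}^2\Big),\qquad l=0,1,2,3,$$
are supermartingales. Their maximal inequality, with $\theta=1/(32\eta^2\tau)$, gives the bound in (4.1).

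If the second term exceeds $\tau/4$, then Cauchy–Schwarz gives $\Gamma(x):=\sum_{Q\subset R}\gamma_Q^21_Q(x)>1/(16\eta^2)$. Ordering cubes by inclusion gives $\int_R\Gamma^k\le k!\,C^k|R|$. Hence $\int_Re^{c\Gamma}\le C|R|$, and (4.1) follows.

By the $A_\infty$ property, (4.1) holds for $\mu$ with different constants. Summing over $R$ and integrating in $\tau$ gives
$$\|z^*\|_{L^p(\mu)}^p\le(2/\eta)^p\|d\|_{L^p(\mu)}^p+C2^pe^{-c/\eta^2}\|z^*\|_{L^p(\mu)}^p .$$
The last term is finite, and it is absorbed if $\eta=c'(1+p)^{-1/2}$ with $c'$ small.

For the convergence statement, fix a cube $R$ with $\ell(R)\le r$ and a number $N$. Keep only those $Q\subset R$ with $\sum_{Q\subseteq Q'\subseteq R}\lambda_{Q'}^2\le N$. This family has square function at most $\sqrt N1_R$. Applying the $L^2$ inequality to its tails shows that its series converges almost everywhere. At points where $\sum_{Q\subset R}\lambda_Q^21_Q\le N$, no term has been removed. Let $N\to\infty$. ∎

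Fix a small power of two $\epsilon=\epsilon(n,K)$. For a standard dyadic cube $Q$, put $t_Q=\ell(Q)/\epsilon$ and $W_Q=Q\times[t_Q,2t_Q)$. These boxes tile $\mathbb R^{n+1}_+$.

Call $f$ *balanced* with respect to $(\lambda_Q)$ if $f=\sum_{|\nu|\le m}\partial^\nu(t^{|\nu|}H_\nu)$ in $\mathbb R^{n+1}_+$, where, for some Carleson sequence $(\gamma_Q)$,
$$\iint_{W_Q}\Big(|f|+\sum_\nu|H_\nu|\Big)\le C\lambda_Q|Q|,\qquad\iint_{W_Q}|H_0|\le\gamma_Q\lambda_Q|Q| .$$

**Proposition 4.** *Let $\phi\in C_c^\infty(B(0,\epsilon/2))$ and let $f$ be balanced. For $0\le a<b\le\infty$, set*
$$I_{a,b}(x)=\sup_{a<a'<b'<b}\Big|\int_{a'}^{b'}\phi_t*f(\cdot,t)(x)\,dt\Big|,\qquad s_{a,b}^2=\sum_{a/4\le t_Q\le2b}\lambda_Q^21_{3Q}.$$
*Then $\|I_{a,b}\|_{L^p(\mu)}\le C_\phi C_{p,\mu}\|s_{a,b}\|_{L^p(\mu)}$. Also $I_{0,r}\to0$ as $r\to0$, almost everywhere on $\{s_{0,b}<\infty\}$. If $\int\phi=0$, the only hypothesis needed on $f$ is $\iint_{W_Q}|f|\le C\lambda_Q|Q|$.*

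*Proof.* Define
$$a_{3Q}(x)=\sum_\nu\iint_{W_Q}H_\nu(y,t)\,(-t)^{|\nu|}\partial_{y,t}^\nu[\phi_t(x-y)]\,dy\,dt .$$
This function is supported in $3Q$, and $|a_{3Q}|+\ell(Q)|\nabla a_{3Q}|\le C\lambda_Q$. Since $\int\phi_t(x-y)\,dx$ does not depend on $(y,t)$, only $\nu=0$ contributes to its integral. So its average is $O(\gamma_Q\lambda_Q)$. If $\int\phi=0$, take $H_0=f$ and all other $H_\nu=0$; the average is then zero.

Let $\eta=1$ on $[a',b']$, with support in $[a'/2,2b']$ and $|t^j\eta^{(j)}|\le C_j$. Test the representation of $f$ with $\eta(t)\phi_t(x-y)$. This shows that $\int_{a'}^{b'}\phi_t*f\,dt$ equals $\sum_{a'\le t_Q\le b'/2}a_{3Q}$, up to an error bounded by $C\sum\lambda_Q1_{3Q}$. The last sum runs over the boundedly many generations with $t_Q\in[a'/4,a']\cup[b'/2,2b']$.

The cubes $3Q$ split into $3^n$ dyadic lattices: in each coordinate, sort the intervals $2^k[j,j+3)$ by $(-1)^kj\bmod3$. Apply Lemma 3 to each lattice. ∎

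## 5. Solutions are balanced

Fix an even $\phi\ge0$ in $C_c^\infty(B(0,\epsilon/2))$ with $\int\phi=1$. We use the Dahlberg–Kenig–Stein map
$$\Psi(x,t)=(x,\rho(x,t)),\qquad\rho=t+\phi_t*\psi .$$
It satisfies $|\rho-t-\psi|\le\epsilon Kt$, $|\partial_t\rho-1|\le\epsilon K$, and $|\nabla^l\rho|\le C_lt^{1-l}$ for $l\ge1$. For small $\epsilon$ it is a diffeomorphism of $\mathbb R^{n+1}_+$ onto $\Omega$.

Given a solution $v$ in $\Omega$, put $\lambda_Q=\inf_{x\in3Q}g(x,t_Q)$. By (2.2), for small $\epsilon$ and $j\le2m$,
$$t_Q^{j+1}\Big(\operatorname*{avg}_{\Psi(W_Q)}|\partial_t^jF|^2\Big)^{1/2}\le C\lambda_Q,\qquad s_{a,b}\le CS_{a/8,8b}v.\tag{5.1}$$

**Proposition 5.** *If $h=h(x)$ and $|h|\le1$, then $f=(\partial_t\rho)\,(h\cdot F)\circ\Psi$ is balanced with respect to $(\lambda_Q)$.*

*Proof.* For $\psi=0$ this follows from Lemmas 1 and 2, (5.1), and Cauchy–Schwarz, with $\gamma_Q^2=C|Q|^{-1}\iint_{W_Q}|t\partial_tE|^2\,dy\,dt/t$. In general, we glue together the identities for tilted half-spaces.

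*Step 1: tilted half-spaces.* Let $P$ be a real affine function with slope $\xi$. Put $\tilde v(x,s)=v(x,s+P(x))$. Then $F(x,s+P(x))=T_\xi\nabla^m\tilde v(x,s)$, where the matrices $T_\xi$ and $T_\xi^{-1}=T_{-\xi}$ are polynomial in $\xi$. The function $\tilde v$ solves the equation with coefficients $A_\xi=T_\xi^TAT_\xi$, which are elliptic and independent of $s$.

Let $E_\xi(x,s)$ be the corrector for $A_\xi$ and $T_\xi^Th$. In the original variables, Lemma 2 reads
$$h\cdot F=\sum_{|\nu|\le m}\partial^\nu R_\nu[P]\quad\text{in }\Omega\cap\{t>P(x)\}.\tag{5.2}$$
For $\nu\ne0$, $R_\nu[P]$ is a fixed finite sum of terms
$$q(\xi)\,\omega_\xi(x,s)\,s^{|\nu|+j}\,\partial_t^jF_\beta(x,t),\qquad s=t-P(x).\tag{5.3}$$
Here $q$ is a polynomial, and $\omega_\xi$ is an entry of $h$, an entry of $E_\xi$, or an entry of $A$ times an entry of $E_\xi$. In $R_0[P]$, $\omega_\xi$ is replaced by $s\partial_s\omega_\xi$.

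We need only slopes with $|\xi|\le C_nK$. The coefficients $A_\xi$ remain uniformly elliptic in a bounded complex neighbourhood $\mathcal U$ of this ball. There $E_\xi$ is holomorphic in $\xi$ and satisfies Lemma 1(b) uniformly. Cauchy's estimate gives
$$\operatorname*{avg}_{B(x,s)}\big(|E_\xi|^2+|s\partial_sE_\xi|^2+|\nabla_\xi E_\xi|^2\big)\le C.\tag{5.4}$$
Define
$$\delta_Q^2=\sup_{|\xi|\le C_nK}\frac1{|Q|}\int_{t_Q/2}^{3t_Q}\!\int_Q|s\partial_sE_\xi|^2\frac{dx\,ds}s .$$
By the mean value inequality, this supremum is at most a constant times the integral over $\xi\in\mathcal U$. So $(\delta_Q)$ is Carleson, by Lemma 1(b).

*Step 2: affine approximation.* Let $P_Q$ be the $L^2(Q)$ projection of $\psi$ onto the affine functions. Then $|\nabla P_Q|\le C_nK$, and $|\psi-P_Q|\le C_nK\ell(Q)$ on $20Q$. Dorronsoro's theorem [14] states that
$$\beta_Q=\ell(Q)^{-1}\inf_{P\text{ affine}}\big(\operatorname{avg}_{20Q}|\psi-P|^2\big)^{1/2}$$
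is a Carleson sequence.

Let $W_Q^*=\frac32Q\times(0.9t_Q,2.1t_Q)$, and write $Q'\sim Q$ if $W_{Q'}^*$ meets $W_Q$. Equivalence of norms on affine functions gives
$$|\nabla(P_{Q'}-P_Q)|+\ell(Q)^{-1}\sup_Q|P_{Q'}-P_Q|\le C\beta_Q\qquad(Q'\sim Q).$$
For small $\epsilon$, we have $t>P_Q(x)$ on $\Psi(W_Q^*)$. Likewise, $t_Q/2\le t-P(x)\le3t_Q$ on $\Psi(W_Q)$ for every $P$ on the segment from $P_Q$ to $P_{Q'}$.

By Cauchy–Schwarz, (5.1) and (5.4), for $Q'\sim Q$,
$$\iint_{\Psi(W_Q)}|R_\nu[P_{Q'}]|\le Ct_Q^{|\nu|}\lambda_Q|Q|,\qquad\iint_{\Psi(W_Q)}|R_0[P_{Q'}]|\le C\delta_Q\lambda_Q|Q|.\tag{5.5}$$
Now differentiate (5.3) along the segment. The derivatives of $\xi$ and $s$ are $O(\beta_Q)$ and $O(\beta_Qt_Q)$, so (5.4) gives
$$\iint_{\Psi(W_Q)}|R_\nu[P_{Q'}]-R_\nu[P_Q]|\le C\beta_Qt_Q^{|\nu|}\lambda_Q|Q|\qquad(\nu\ne0).\tag{5.6}$$

*Step 3: gluing.* Take a partition of unity $(\vartheta_Q)$ on $\Omega$, subordinate to the sets $\Psi(W_Q^*)$, with $|\nabla^l\vartheta_Q|\le C_lt_Q^{-l}$. Multiply (5.2) for $P_{Q'}$ by $\vartheta_{Q'}$ and sum. This gives $h\cdot F=\sum_\nu\partial^\nu R_\nu$ in $\Omega$, where
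$$R_\nu=\sum_{Q'}\sum_{\nu'\ge\nu}\binom{\nu'}\nu\big((-\partial)^{\nu'-\nu}\vartheta_{Q'}\big)R_{\nu'}[P_{Q'}].$$
By (5.5), $\iint_{\Psi(W_Q)}|R_\nu|\le Ct_Q^{|\nu|}\lambda_Q|Q|$.

For $\nu'\ne0$ we have $\sum_{Q'}\partial^{\nu'}\vartheta_{Q'}=0$. So in the formula for $R_0$ on $\Psi(W_Q)$, we may replace $R_{\nu'}[P_{Q'}]$ by $R_{\nu'}[P_{Q'}]-R_{\nu'}[P_Q]$ when $\nu'\neq0$. Then (5.5) and (5.6) give
$$\iint_{\Psi(W_Q)}|R_0|\le C(\delta_Q+\beta_Q)\lambda_Q|Q| .$$

Finally, $\iint f\zeta=\iint_\Omega(h\cdot F)\,\zeta\circ\Psi^{-1}$ for every test function $\zeta$ on $\mathbb R^{n+1}_+$. For $\nu\ne0$ the chain rule gives
$$\big(\partial^\nu(\zeta\circ\Psi^{-1})\big)\circ\Psi=\sum_{1\le|\nu'|\le|\nu|}O(t^{|\nu'|-|\nu|})\,\partial^{\nu'}\zeta ,$$
with no term of order zero. So only $R_0$ contributes to $H_0$, and $f$ is balanced. ∎

## 6. Proof of Theorem A

Put $V(x,t)=\int\phi(z)\,(U\circ\Psi)(x-tz,t)\,dz$. Then
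$$\partial_tV=\phi_t*\big[(\partial_t\rho)\,(\partial_tU)\circ\Psi\big]-\sum_{j=1}^n(z_j\phi)_t*\partial_j(U\circ\Psi).$$
The entries in the bracket are balanced, by Proposition 5 with constant $h$. The kernels $z_j\phi$ have mean zero, and $|\partial_j(U\circ\Psi)|\le C|F\circ\Psi|$. Proposition 4 and (5.1) give
$$\Big\|\sup_{t,t'>a}|V(\cdot,t)-V(\cdot,t')|\Big\|_{L^p(\mu)}\le C_{p,\mu}\|S_{a/8,\infty}v\|_{L^p(\mu)}\qquad(a\ge0).\tag{6.1}$$
They also show that $V(x,t)$ has a limit $f(x)$ as $t\to0$, almost everywhere on $\{S_{0,1}v<\infty\}$.

The value $V(x',t)$ is an average of $U^\psi$ over a piece of a Lipschitz graph at height close to $t$. For $\kappa\ge1/2$ and $|x'-x|\le t/4$, the trace and Poincaré inequalities give
$$\Big(\operatorname*{avg}_{B(x,\kappa t)\times(t/2,4t)}|U^\psi-V(x',t)|^2\Big)^{1/2}\le C_\kappa g_\kappa(x,t).\tag{6.2}$$
Cover $B(x,\kappa t)$ by $C_\kappa$ balls $B_i$ of radius $t/4$ centred in it. For every $r>0$,
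$$g_\kappa(x,t)\le\sum_i\inf_{z\in B_i}g(z,t)\le C_{\kappa,r}\,\mathcal M((Sv)^r)(x)^{1/r}.\tag{6.3}$$

*(i)* Letting $a\to\infty$ in (6.1) shows that $\mathbf c(x)=\lim_{t\to\infty}V(x,t)$ exists almost everywhere. By (6.2), $|V(x,t)-V(x',t)|\le Cg(x,t)$ for large $t$. This tends to zero when $Sv(x)<\infty$, so $\mathbf c$ is constant. By (6.2) and (6.3),
$$\widetilde N(U-\mathbf c)\le\sup_t|V(\cdot,t)-\mathbf c|+C_r\mathcal M((Sv)^r)^{1/r}.$$
Use (6.1) with $a=0$, and choose $r<p$ so small that $\mu\in A_{p/r}$. For $\mu=dx$ and $p\ge1$, take $r=1/2$; the bound for the last term is then uniform in $p$.

*(ii)* On $\{S_{0,1}v<\infty\}$ we have $g(\cdot,t)\to0$ as $t\to0$. By Egorov's theorem this set is exhausted, up to a null set, by sets on which the convergence is uniform. At a density point $x$ of such a set, every $B_i$ meets the set when $t$ is small. Hence $g_\kappa(x,t)\to0$ by (6.3), and (6.2) finishes the proof. ∎

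## 7. Proof of Theorem B

From now on, $\psi=0$.

**Lemma 6.** *Let $Lv=0$ in $\mathbb R^{n+1}_+$, let $B\subset\mathbb R^n$ be a ball of radius $r$, and let $0<a<b\le r$. For $q=1,2$,*
$$\Big\|\int_a^bF(\cdot,t)\,dt\Big\|_{L^q(B)}\le C\|S_{a/2,4b}v\|_{L^q(3B)}.$$

*Proof.* Let $h$ be bounded and supported in $B$, with $\|h\|_{q'}=1$. Integrate (3.1) over $a<t<b$ against a standard cutoff $\zeta(x)\in C_c^\infty(2B)$ equal to $1$ on $B$. This gives
$$\Big|\int_a^b\!\!\int h\cdot F\Big|\le C\sup_{a\le t\le b}\int_{2B}(|h|+|\Pi_th|)\,tG\,dx+C\int_a^b\!\!\int_{2B}|\Theta_th|\,tG\,\frac{dx\,dt}t .$$
Average over balls of radius $t/4$ and use (2.2). The first term is then at most $C\sup_{a\le t\le b}\|g(\cdot,t)\|_{L^q(3B)}$, by the $L^2$ bound for $\Pi_t$ when $q=2$ and by Lemma 1(b) when $q=1$.

For the second term with $q=2$, use Cauchy–Schwarz, Lemma 1(a) and (2.2). For $q=1$, use Lemma 1(b), (2.2), and the following inequality of [13]: if $|f_1|^2dx\,dt/t$ has Carleson norm at most one, then
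$$\iint|f_1f_2|\frac{dx\,dt}t\le C\int\Big(\iint_{|y-x|<t/4}|f_2|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}dx .\qquad∎$$

Now let $Sv\in L^p$, with $p\ge1$. By Lemma 6, $Z(t)=\lim_{a\to0}\int_a^tF(\cdot,s)\,ds$ exists and is continuous on $[0,\infty)$ with values in $L^1_{loc}$, and $Z(0)=0$. If $p\ge2$, the same holds in $L^2_{loc}$.

**Dirichlet values.** The entries of $\partial_tU$ are entries of $F$, so $\operatorname{Tr}_{m-1}v$ exists. It is also the $L^1_{loc}$ limit of $V(\cdot,t)$. The Dirichlet bound therefore follows from (6.1).

Under the Carleson hypothesis, apply Lemma 6 with $q=2$, and apply the Poincaré inequality and (2.2) to $U(\cdot,r)$. The trace again exists, and
$$\inf_{\mathbf c}\int_B|\operatorname{Tr}_{m-1}v-\mathbf c|^2\le C\int_0^{4r}\!\!\int_{7B}t|F|^2\,dx\,dt .$$
This is the $BMO$ bound.

**Existence of Neumann values.** Suppose $\Phi\in C^\infty(\overline{\mathbb R^{n+1}_+})$ satisfies
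$$|\nabla^l\Phi(x,t)|\le C_\Phi(1+t)^{m-1-n-l}\Big(1+\frac{|x|}{1+t}\Big)^{-n-1},\qquad l\le m+1.\tag{7.1}$$
Integration by parts in $t$ shows that the limit (1.1) exists for $\Phi$ and equals
$$\int AZ(1)\cdot\nabla^m\Phi(\cdot,1)-\int_0^1\!\!\int AZ\cdot\nabla^m\partial_t\Phi+\int_1^\infty\!\!\int AF\cdot\nabla^m\Phi.\tag{7.2}$$
These integrals converge absolutely. Indeed, Lemma 6 bounds $\|Z(t)\|_{L^1(B(x,1))}$ uniformly in $x$ and $t\le1$, and (2.2) gives $\operatorname{avg}_{B(x,t)}|F(\cdot,t)|\le Ct^{-1-n/p}\|Sv\|_p$.

Suppose $\varphi\in C_c^\infty$ and $\operatorname{Tr}_{m-1}\varphi=0$. Then $|\nabla^{m-j}\varphi|\lesssim t^j$ for $0\le j\le m$. Test the equation with $\eta(t/a)\varphi$, where $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For a fixed large ball $B$, the terms in which $\eta$ is differentiated are bounded by a multiple of
$$\int_a^{2a}\!\!\int_B|F|\le C\int_{2B}g(x,a)\,dx\longrightarrow0 .$$
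Hence $\langle M_Av,\varphi\rangle=0$. Thus (1.1) depends only on $\operatorname{Tr}_{m-1}\varphi$.

Let $\theta$ be a Schwartz function with integral one and vanishing moments of orders $1,\dots,m-1$. For $\varphi\in C_c^\infty(\mathbb R^{n+1})$, put
$$\mathcal E_\theta\varphi=\sum_{k<m}\frac{t^k}{k!}\,\theta_t*\varphi_k,\qquad\varphi_k=\partial_t^k\varphi(\cdot,0).$$
This function satisfies (7.1) and agrees with $\varphi$ to order $m-1$ at $t=0$. Its products with standard cutoffs at scale $R\ge1$ satisfy (7.1) uniformly. Dominated convergence in (7.2) therefore gives
$$\langle M_Av,\varphi\rangle=\langle M_Av,\mathcal E_\theta\varphi\rangle .$$
The choice $\hat\theta=e^{-|\xi|^{2m}}$ is the definition used in [1].

**The Neumann bound.** Now take $\theta\in C_c^\infty(B(0,\epsilon/2))$. Differentiate $t^k\int\theta(z)\varphi_k(x-tz)\,dz$ and move all but $m-k$ derivatives onto the kernel. For $|\alpha|=m$ this gives
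$$\partial^\alpha\mathcal E_\theta\varphi=\sum_{k<m}\ \sum_{|\nu|=m-k}\phi_t^{\alpha,\nu}*\partial_x^\nu\varphi_k,\qquad\phi^{\alpha,\nu}\in C_c^\infty(B(0,\epsilon/2)).$$
Move the convolutions onto $(AF)_\alpha$. This function is balanced, by Proposition 5 with $h$ a multiple of a row of $A$. Proposition 4 gives convergence in $L^p$ of the resulting $t$-integrals at both ends, and
$$\langle M_Av,\varphi\rangle=\sum_{k<m}\sum_{|\nu|=m-k}\int h_\nu\,\partial_x^\nu\varphi_k,\qquad\|h_\nu\|_p\le C\sqrt p\,\|Sv\|_p.\tag{7.3}$$
The functions $\partial_x^\nu\varphi_k$ are the entries of $\nabla_x\operatorname{Tr}_{m-1}\varphi$, so the Neumann bound follows.

**Optimality.** Take $L=(-\Delta)^m$, and choose $\eta$ with $\hat\eta\in C_c^\infty(B(0,1))$ and $\eta(0)=1$. Let $v$ be the harmonic function with
$$\hat v(\xi,t)=(-|\xi|)^{1-m}e^{-t|\xi|}\sum_{k=1}^N\hat\eta(\xi-2^ke_1).$$
Integration by parts in $\xi$ gives $|\nabla^mv|\le C(1+|x|)^{-n-1}\sum_{k=1}^N2^ke^{-c2^kt}$. Hence $Sv\le C\sqrt N(1+|x|)^{-n-1}$.

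On the other hand, $\partial_t^{m-1}v(x,0)=\eta(x)\sum_ke^{i2^kx_1}$ has modulus at least $cN$ when $|x|<c2^{-N}$, and $\mathbf c$ must be zero. With $N=\lceil p\rceil$, the trace has $L^p$ norm at least $cp$, while $\|Sv\|_p\le C\sqrt p$. ∎

## 8. Proof of Theorem C

Put $v=\partial_tw$. Since $\nabla^mw(\cdot,t)-Z(t)$ is independent of $t$, the function $\nabla^mw$ is continuous up to $t=0$ with values in $L^1_{loc}$. So $\operatorname{Tr}_mw$ exists, and the integral (1.1) for $w$ converges absolutely. Integration by parts in $t$ gives, for $\Phi\in C_c^\infty(\overline{\mathbb R^{n+1}_+})$,
$$\iint A\nabla^mw\cdot\nabla^m\partial_t\Phi=-\int A\operatorname{Tr}_mw\cdot\operatorname{Tr}_m\Phi-\langle M_Av,\Phi\rangle.\tag{8.1}$$
This identity uses only $\nabla^m\partial_tw=\nabla^mv$, and not the equation for $w$.

**(i)** By reverse Hölder, $\operatorname{avg}_{B((x,\tau),\tau/4)}|\nabla^mw|$ has $L^p$ norm at most $C_qW_{p,q}(\tau)$. It converges to $|\operatorname{Tr}_mw|$ in $L^1_{loc}$. Fatou's lemma gives the first estimate.

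Given $\varphi$, subtract $\eta(t)\int_0^\infty\varphi(x,s)\,ds$, where $\eta\in C_c^\infty(0,\infty)$ has integral one. This changes neither the trace nor $\langle M_Aw,\varphi\rangle$. Now $\Phi=\int_0^t\varphi\,ds$ is admissible in (8.1), and each entry of $\operatorname{Tr}_m\Phi$ is zero or an entry of $\operatorname{Tr}_{m-1}\varphi$. The bound on $M_Aw$ follows from Theorem B.

For the maximal function we argue as Kenig and Pipher do in [16]. We may assume $\operatorname{Tr}_mw\in L^p$, which forces the constant $\mathbf c$ of $v$ to be zero. For $|y-x|<t$ and any constant array $\mathbf c'$, the interior estimates give
$$\Big(\operatorname*{avg}_{B((y,t),t/2)}|\nabla^mw|^2\Big)^{1/2}\le\frac Ct\operatorname*{avg}_{B(x,2t)\times(0,2t)}|\nabla^{m-1}w-\mathbf c'| .$$
Write $\nabla^{m-1}w(\cdot,s)=\operatorname{Tr}_{m-1}w+\int_0^sU$. Use the Poincaré inequality on the first term and Fubini's theorem on the second. This gives
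$$\widetilde N(\nabla^mw)\le C\mathcal M(\operatorname{Tr}_mw)+C\mathcal M(\widetilde NU),$$
and Theorem A completes the proof. When this bound is finite, the cutoff argument of Section 7 also shows that $M_Aw$ agrees with the definition in [1].

**(ii)** Subtract a polynomial of degree at most $m-1$ from $v$ so that $\mathbf c=0$. Since $p\ge2$, the derivatives of $v$ of order less than $m$, and also $Z$, are continuous up to $t=0$ in $L^2_{loc}$. For $f\in W^{m,2}_{loc}(\mathbb R^n)$ to be chosen, set
$$\tilde w(x,t)=f(x)+\int_0^tv(x,s)\,ds .$$
Then $\tilde w\in W^{m,2}_{loc}$. The horizontal part of $\operatorname{Tr}_m\tilde w$ is $\nabla_x^mf$, and its other entries form $\operatorname{Tr}_{m-1}v$.

Since $\partial_tL\tilde w=Lv=0$, the distribution $L\tilde w$ is independent of $t$. Fix $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. As $\int_0^\infty\eta'\ne0$, we have $L\tilde w=0$ as soon as $L\tilde w$ annihilates all functions $\varphi(x)\eta'(t)$. By (8.1) with $\Phi=\varphi\eta$, and by (7.3), this condition has the form
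$$\int A\nabla_x^mf\cdot\nabla_x^m\varphi=\int h\cdot\nabla_x^m\varphi .$$
Here $h$ is horizontal and independent of $f$, and $\|h\|_p\le C_p\|Sv\|_p$ by Theorem B. Choose $f$ by (H$_p$). Then $\|\operatorname{Tr}_m\tilde w\|_p\lesssim\|Sv\|_p$, and part (i) gives (1.4).

Dividing (2.3) by $t^{2m}$ and letting $t\to\infty$ shows that the form in (H$_p$) is coercive. So Lax–Milgram defines a bounded operator $T:h\mapsto\nabla_x^mf$ on $L^2$. If $h$ vanishes on $4B$, then $f$ is a $t$-independent solution in $4B\times\mathbb R$. Hence, for $2<r<p_0^+$,
$$(\operatorname{avg}_B|Th|^r)^{1/r}\lesssim(\operatorname{avg}_{3B}|Th|^2)^{1/2}.$$
Shen's theorem [15, Theorem 3.1] states that an $L^2$-bounded operator with this property is bounded on $L^p$ for $2<p<r$. This proves (H$_p$) for $2\le p<p_0^+$.

In this range, suppose some $W_{p,q}(\tau)$ is finite. The array $\mathbf d=\nabla^m(w-\tilde w)$ is independent of $t$. It lies in $L^p(\mathbb R^n)$, by part (i) for $\tilde w$ and reverse Hölder. For $p<r<p_0^+$, reverse Hölder on large balls gives
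$$\|\mathbf d\|_{L^r(B(0,R))}\lesssim R^{n/r-n/p}\|\mathbf d\|_p\to0 .$$
So $\mathbf d=0$.

**(iii)** Condition (H$_p$) is invariant under $t\mapsto-t$, so sufficiency follows from (ii).

For necessity, let $h\in C_c^\infty$ be horizontal and of mean zero, and let $v=\mathcal S_\nabla h$. Then $v\in\dot W^{m,2}(\mathbb R^{n+1})$ and
$$\iint_{\mathbb R^{n+1}}A\nabla^mv\cdot\nabla^m\Phi=\int h\cdot\nabla_x^m\Phi(\cdot,0).$$
The construction in (ii), with exponent $2$, gives solutions $w_\pm$ in the two half-spaces with $\nabla^m\partial_tw_\pm=\nabla^mv$. By (2.1) and the assumed estimate (1.4), we may replace them by $\tilde w_\pm$ with $\|\operatorname{Tr}_m\tilde w_\pm\|_p\lesssim\|h\|_p$.

The non-horizontal parts of these two traces both equal the trace of $\nabla^{m-1}v$ up to constants. Both lie in $L^p$, so they coincide. Thus $\operatorname{Tr}_m\tilde w_--\operatorname{Tr}_m\tilde w_+=\nabla_x^mf$ for some $f$.

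Add (8.1) to its analogue in the lower half-space, taking $\Phi=\varphi\eta$ as in (ii). The left sides vanish because $L\tilde w_\pm=0$. We obtain
$$\int A\nabla_x^mf\cdot\nabla_x^m\varphi=\int h\cdot\nabla_x^m\varphi,\qquad\|\nabla_x^mf\|_p\lesssim\|h\|_p .$$
Any horizontal $h\in L^p$ is a sum of such data $h_k$ with $\sum\|h_k\|_p\le2\|h\|_p$. This proves (H$_p$).

**(iv)** We adapt Meyers' example. Let $a=1-2/p_*$, and use polar coordinates on $\mathbb R^2$. Put $A_\parallel=e_r\otimes e_r+a^2e_\theta\otimes e_\theta$ in the unit disc, $A_\parallel=I$ outside it, and $A=\operatorname{diag}(A_\parallel,1)$. This operator is invariant under $t\mapsto-t$, and $p_1^+=\infty$ by De Giorgi's theorem. By (iii), it suffices to disprove (H$_p$).

The function $u=r^a\cos\theta$ is a solution in the disc, and $\nabla u\notin L^p_{loc}$ for $p\ge p_*$. Let $\zeta$ be a smooth cutoff supported in the disc and equal to $1$ near $0$. Then $\operatorname{div}A_\parallel\nabla(\zeta u)$ is a test function of mean zero, so it equals $\operatorname{div}h$ for some $h\in C_c^\infty$.

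If (H$_p$) supplied $f$ for this $h$, then $f-\zeta u$ would be a solution on all of $\mathbb R^2$. Outside the disc it would be harmonic, with gradient in $L^p$ and zero flux, so it would have a limit at infinity. By the maximum principle it would be constant. This contradicts $\nabla u\notin L^p_{loc}$. ∎
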